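\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\g{\mathfrak g}\def\h{\mathfrak h}\def\b{\mathfrak b}\def\n{\mathfrak n}
\def\t{\mathfrak t}\def\q{\mathfrak q}\def\m{\mathfrak m}\def\p{\mathfrak p}
\def\fa{\mathfrak a}\def\mO{\mathfrak O}\def\mJ{\mathfrak J}
\def\sG{\mathsf G}\def\sB{\mathsf B}\def\sT{\mathsf T}\def\sN{\mathsf N}\def\sW{\mathsf W}
\def\sg{\mathsf g}\def\st{\mathsf t}\def\sn{\mathsf n}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\FF{\mathbb F}
\def\Fbar{\overline F}\def\one{\mathbf 1}\def\mcB{\mathcal B}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Gal}{Gal}
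\DeclareMathOperator{\meas}{meas}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\val}{val}

\begin{document}
\title{On Kostant Sections and Endoscopic Transfer in Arbitrary Residual Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quasi-split reductive group over a $p$-adic field. A pinning determines a coset $Y+\g_{x,0+}$ in its Lie algebra, with $Y$ regular nilpotent. With no assumption on $G$ or $p$, we find the stable classes that meet this coset and single out a rational class in each. We then show that its characteristic function transfers to the analogous function on an endoscopic group $H$ if $H$ is tame relative to $G$, and to zero otherwise. This holds for all $G$ and $p$, except when $p=2$ and $G$ involves a ramified unitary group in an odd number of variables, where it can fail. Earlier results of Adler, Fintzen and Varma excluded, among others, the bad primes.
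\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over a finite extension $F$ of $\QQ_p$. A pinning of $G$ gives a regular nilpotent element $Y\in\g(F)$, a Borel subgroup $B^-=TN^-$ opposite to the one attached to $Y$, and a point $x$ of the Bruhat--Tits building. By work of Kostant \cite{Kos63}, the affine space $Y+\b^-$ distinguishes one rational class in each regular stable class. Kottwitz \cite{Kot99} proved that the transfer factors equal $1$ on these classes. The integral versions of Kostant's theorem in \cite{Ric17,AFV18,BC22} require certain small primes to be invertible. Here we show that the main applications to harmonic analysis survive at those primes.

The set to be studied is the coset $Y+\g_{x,0+}$. For large $p$, Adler and DeBacker \cite{AD04} proved that it meets exactly those regular semisimple stable classes that are topologically nilpotent, and that it picks out one rational class in each. Adler, Fintzen and Varma \cite{AFV18} weakened the hypotheses, treated all regular elements, and showed that each intersection is a single $G_{x,0+}$-orbit. They deduced that $\phi=\one_{Y+\g_{x,0+}}$ matches a multiple of the corresponding function $\phi_H$ for an endoscopic group $H$. For this they assume that $p$ is odd, good, and prime to the order of the center of $G_{\mathrm{sc}}$, that $G$ satisfies some tameness conditions, and that all of this holds for $H$ too. We know of no later improvement of these results.

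Write $\g_{0+}$ for the set of elements of positive depth. Our first result (Theorem \ref{main1}) says that for every $G$, every $p$, and every $Z\in\g(F)$:
\begin{enumerate}[(a)]
\item $Z$ has a $G(\Fbar)$-conjugate in $Y+\g_{x,0+}$ exactly when it is regular and lies in $\g_{0+}$;
\item in that case its conjugates in $Y+\b^-_{x,0+}$ form exactly one $N^-_{x,0+}$-orbit.
\end{enumerate}
For tamely ramified $G$, it also gives the exact range of the single orbit statement of \cite{AFV18}:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item stably conjugate elements of $Y+\g_{x,0+}$ are always $G_{x,0+}$-conjugate if and only if $p$ is good and the quotient of $X^*(T)$ by the root lattice has no $p$-torsion.
\end{enumerate}

The second and principal result (Proposition \ref{stable} and Theorem \ref{main2}) is that the transfer identity persists where (c) fails. Call $H$ \emph{relatively tame} if wild inertia acts in the same way on the Cartan tori of $H$ and $G$ (Definition \ref{reltame}). For tamely ramified $G$, this just means that $H$ is tamely ramified. If $p=2$, assume that $G_{\mathrm{sc}}$ has no factor obtained by restriction of scalars from a ramified $\mathrm{SU}_{2n+1}$. Then, for an explicit constant $c_G>0$:
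\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item the normalized stable orbital integral of $\phi$ equals $c_G$ on $\g_{0+}$ and $0$ elsewhere;
\item $c_G^{-1}\phi$ matches $c_H^{-1}\phi_H$ if $H$ is relatively tame, and matches $0$ if it is not.
\end{enumerate}
This covers, for instance, symplectic and orthogonal groups for $p=2$, $\mathrm{SL}_n$ for $p\mid n$, and the exceptional groups for all $p$. It determines every regular semisimple orbital integral of $\phi$ (Corollary \ref{classes}).

The argument of \cite{AFV18} rests on there being only one term on each side of the transfer identity. At bad primes there can be several. Moreover an element outside $\h_{0+}$ can match an element of $\g_{0+}$ (Remark \ref{examples}), and then (e) asserts a cancellation. We prove (d) by constructing a measure-preserving retraction of the coset onto $Y+\b^-_{x,0+}$, using Demazure's operators \cite{Dem73} on the Grothendieck--Springer resolution. For (e) we borrow the strategy of Kazhdan and Varshavsky \cite{KV12}. They transfer Deligne--Lusztig functions on groups that split over an unramified extension, when $p$ does not divide the order of the Weyl group, by combining Springer's description of Green functions \cite{Spr76} with Waldspurger's theorem on Fourier transforms \cite{Wal97}. We carry this out on the dual Lie algebra for arbitrary $p$, allowing wild ramification. The method needs a large residue field, and it needs $H$ to be unramified relative to $G$. We remove the first restriction by a congruence of the kind familiar from Smith theory, and the second by passing to the $p$-part of the endoscopic element.

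\textbf{Remarks on the hypotheses.}
The assumption about unitary groups is called condition (U) below. It cannot be omitted: (e) is false for a ramified $\mathrm U_3$ over $\QQ_2$ (\S\ref{unitary}). For groups violating (U) we prove only the vanishing half of (e). We consider only $p$-adic fields, whereas the first part of \cite{AFV18} allows other discretely valued fields.

\textbf{Structure of the paper.}
The retraction is constructed in \S\ref{splitret} and \S\ref{descent}, and (a)--(c) are proved in \S\ref{first}. We deduce (d) in \S\ref{stablesec}. Preparations for (e) occupy \S\S\ref{ramsec}--\ref{gensec}, and its proof is in \S\ref{unrsec} and \S\ref{second}.

\section{Elements of positive depth in a Kostant section}

\subsection{Notation}
Let $\mO$, $\varpi$ and $k$ be the ring of integers, a uniformizer and the residue field of $F$, and put $q=|k|$. Let $\overline\mO$ be the ring of integers of $\Fbar$ and $\m$ its maximal ideal, and normalize $\val(\varpi)=1$. Let $\Gamma\supset I\supset P$ be the absolute Galois, inertia and wild inertia groups. Write $\breve F$ for the completed maximal unramified extension.

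Fix an $F$-pinning of $G$ with Borel subgroup $B=TN$, and let $\Phi\supset\Phi^+$ and $W$ be the absolute roots, positive roots and Weyl group. Extend the pinning to a Chevalley basis with $[X_\alpha,X_{-\alpha}]=H_\alpha$. Put $u_\alpha(c)=\exp(cX_\alpha)$, and let $Y$ be the sum of the $X_\alpha$ with $\alpha$ simple. Let $\g=\bigoplus\g(j)$ be the grading by height. Let $N_j\subset N$ and $N^-_j\subset N^-$ be generated by the root groups of heights $\ge j$ and $\le -j$. A dot denotes the adjoint or coadjoint action, and $\chi:\g\to\q$ is the adjoint quotient.

Over a finite Galois splitting field $E$, the group $G$ comes from a pinned split group over $\ZZ$, which we denote by the same letter. Elements of $G(\overline\mO)$ are called \emph{integral}, and $G(\m)$ is the kernel of $G(\overline\mO)\to G(\bar k)$. Let $\|\cdot\|$ be the norm on $\g(\Fbar)$ with unit ball $\g(\overline\mO)$. All of these are $\Gamma$-invariant.

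For $y$ in the reduced building $\mcB(G,F)$, put $\g_{y,r}=\g(F)\cap\g(E)_{y,r}$, with depth measured by $\val$. The pinning gives an origin $x$ in the apartment of $T$, and $cX_\alpha$ has depth $\val(c)+\alpha(v)$ at $x+v$. Thus $\g_{x,0+}=\g(F)\cap\g(\m)$. Define $\b^-_{x,0+}$, $G_{x,0+}$, $N^-_{x,0+}$, etc.\ in the same way. Under the following condition, the $\g_{y,r}$ are the usual Moy--Prasad lattices (cf.\ \cite[\S2.7]{AFV18}).

\begin{df}
Say that $G$ satisfies \emph{condition} (U) if $\alpha+\tau\alpha\notin\Phi$ for all $\alpha\in\Phi$ and $\tau\in P$.
\end{df}

This fails exactly when $p=2$ and $G_{\mathrm{sc}}$ has a factor $\mathrm{Res}_{L_0/F}\mathrm{SU}_{2n+1}$ attached to a ramified quadratic extension $L/L_0$. We shall use two classical facts.
\begin{itemize}
\item[(K)] Over $F$, the map $\chi:Y+\b^-\to\q$ is a trivial $N^-$-torsor, and $G\times(Y+\b^-)\to\g$ is smooth. The elements of $Y+\b^-$ are regular, and each geometric fiber of $\chi$ contains exactly one regular orbit \cite{Kos63}, \cite[Theorem 1.2]{Kos78}.
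\item[(R)] Over any algebraically closed field, $g\cdot Y\in\b$ implies $g\in B$, and $N\cdot Y=Y+\bigoplus_{j\ge2}\g(j)$ \cite{Spr66,Ken87}, \cite[\S6]{Jan04}.
\end{itemize}

\begin{lm}\label{lift}
Assume \textup{(U)}. Let $F'$ be $\breve F$ or a finite extension of $F$, and let $a\subset\Phi$ be an orbit of its Galois group. Let $V=\sum_{\alpha\in a}c_\alpha X_\alpha\in\g(F')$ with $\|V\|\le1$. Then $G(F')$ contains an element
\[ u=\prod_{\alpha\in a}u_\alpha(c_\alpha)\prod_{\beta\in(a+a)\cap\Phi}u_\beta(d_\beta),\qquad |d_\beta|\le\|V\|^2 .\]
In particular $\|\Ad u-1-\ad V\|\le\|V\|^2$, and every integral $F'$-point of $N/N_j$ or $N^-/N^-_j$ lifts to an integral $F'$-point of $N$ or $N^-$.
\end{lm}
\begin{proof}
If $a+a$ contains no root, the factors commute and their product is rational. Otherwise the Galois group permutes transitively a set of pairs of type $A_2$ lying in distinct components. We are reduced to $\mathrm{SU}_3$ for a quadratic extension $L/L_0$, which is tame by (U). Choose $\lambda\in\mO_L$ of trace $1$, and take the unitriangular matrix with superdiagonal entries $c,\bar c$ and corner entry $\lambda c\bar c$. The last assertion follows by lifting one height at a time.
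\end{proof}

\subsection{Positive depth}
Put $\g_{0+}=\bigcup_y\g_{y,0+}$. Following \cite{AFV18}, call $X$ \emph{topologically nilpotent} if its semisimple part is conjugate to an element of $\t(\m)$. Elements of $\g_{0+}$ are topologically nilpotent. The converse holds under the hypotheses that \cite{AFV18} imposes for transfer, but not in general. The next lemma is well known (cf.\ \cite[Lemma 8.5]{BKV16}).

\begin{lm}\label{depth}
\begin{enumerate}[(i)]
\item If $F'/F$ is finite, Galois and tame, then $\g(F')_{0+}\cap\g(F)=\g_{0+}$.
\item The set $\g_{0+}$ is a union of fibers of $\chi:\g(F)\to\q(F)$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) For $Z\in\g(F)$ and any $r$, the set of $y\in\mcB(G,F')$ with $Z\in\g(F')_{y,r}$ is given by linear inequalities in each apartment. So it is closed, convex and Galois stable. If it is nonempty it contains a Galois fixed point, and such a point lies in $\mcB(G,F)$ \cite{Pra01}.

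(ii) Let $Z=Z_s+Z_n$ be the Jordan decomposition, and choose an $F$-cocharacter $\lambda$ fixing $Z_s$ and contracting $Z_n$. As $\g_{0+}$ is open and invariant, $Z_s\in\g_{0+}$ implies $Z\in\g_{0+}$. Conversely, let $Z\in\g_{y,0+}$. By the Iwasawa decomposition, an element $u$ of the unipotent group attached to $\lambda$ moves $y$ into an apartment whose torus contains the image of $\lambda$. Then $\g_{uy,0+}$ is graded by $\lambda$, so it contains the degree zero part of $u\cdot Z$, which is $Z_s$. Finally, semisimple elements have connected centralizers. By Steinberg's theorem, two of them in one fiber are conjugate over a finite unramified extension, and (i) applies.
\end{proof}

\begin{lm}\label{image}
We have $Y+\g_{x,0+}\subset\g_{0+}$, and each element of $\g_{0+}\cap(Y+\b^-(F))$ is $N^-(F)$-conjugate into $Y+\b^-_{x,0+}$.
\end{lm}
\begin{proof}
If $v$ is small and strictly dominant, then $Y+\g_{x,0+}\subset\g_{x+v,0+}$. Now let $Y+V\in\g_{y,0+}$ with $V\in\b^-(F)$. The building is the union of the $N^-(F)$-translates of the apartment of $T$, so after conjugating we have $y=x+v$. The simple root components of $Y+V$ show that $v$ is dominant. Hence the depth of $V$ at $x$ is at least its depth at $y$.
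\end{proof}

\begin{remark}\label{examples}
Let $F=\QQ_2$. For $\mathrm{PGL}_2$, the invariant $d\alpha^2=(a-d)^2+4bc$ takes values in $4\ZZ_2$ on $Y+\g_{x,0+}$, hence on $\g_{0+}$. So an element with $d\alpha^2=2$ is topologically nilpotent but not of positive depth, and (a) would be false with topological nilpotence in place of positive depth.

Next take $G=\mathrm{Sp}_4$ and $H=\mathrm{SO}_4$, and eigenvalues $\pm t_1,\pm t_2$ with $(t_1+t_2)^2=t_1t_2=2$. The corresponding class in $\g(F)$ is topologically nilpotent, so it meets $Y+\g_{x,0+}$ by \cite[\S2.9]{AFV18}. The class in $\h(F)$ is not in $\h_{0+}$, as one sees by projecting to $\mathfrak{pgl}_2$.
\end{remark}

\begin{lm}\label{geom}
Let $X,X'\in Y+\g(\m)$.
\begin{enumerate}[(i)]
\item Each Borel subalgebra containing $X$ equals $n\cdot\b$ for a unique $n\in N^-(\m)$.
\item If $X'=n\cdot X$ with $n\in N^-(\Fbar)$, then $n\in N^-(\m)$.
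\item $X$ is regular. If $\chi(X)=\chi(X')$, then $X'\in G(\m)\cdot X$.
\end{enumerate}
\end{lm}
\begin{proof}
The flag variety is proper, and by (R) a Borel subalgebra containing $X$ reduces to its base point. This gives (i). For (ii), if $X\in n_1\cdot\b$ then $X'\in nn_1\cdot\b$, so $n_1$ and $nn_1$ lie in $N^-(\m)$.

For (iii), choose $t\in\t(\Fbar)$ with $\chi(t)=\chi(X)$. By (i), $t\in\t(\m)$ and $X$ is $N^-(\m)$-conjugate to $Y+t+U$ with $U\in\n(\m)$. Consider $B\to t+\n$, $b\mapsto b\cdot(Y+t)$, over the integers of a large finite extension. On special fibers it is an orbit map with open image, by (R). So it is flat at the identity of the special fiber. Its fiber over $Y+t+U$ therefore has an $\overline\mO$-point reducing to the identity. Thus $X\in G(\m)\cdot(Y+t)$, and likewise for $X'$.
\end{proof}

\subsection{A retraction for split groups}\label{splitret}
In this subsection $G$ is the split group over $\ZZ_p$. Let $R$ be the completed local ring of $\g$ at the reduction of $Y$, and let $X\in\g(R)$ be the tautological element. Thus $R$ is the power series ring over $\ZZ_p$ in the coordinates of $X-Y$. Let $\mJ$ be the ideal generated by the coordinates along $\n$.

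\begin{lm}\label{Theta}
There is $\Theta\in Y+\b^-(R)$ with $\chi(\Theta)=\chi(X)$ and $\Theta\equiv X\pmod\mJ$.
\end{lm}
\begin{proof}
\emph{Step 1.} The map $G\times^B\b\to\g$ is proper, and by (R) it has only one point above the reduction of $Y$. So its base change to $R$ is the spectrum of the completed local ring $\tilde R$ at that point. The ring $\tilde R$ is regular and finite over $R$, hence free. Its fraction field is Galois over that of $R$ with group $W$, so $W$ acts on $\tilde R$ with invariants $R$. In the chart $N^-\times\b$ we have $X=n\cdot Z$, with tautological $n\in N^-(\tilde R)$ and $Z\in\b(\tilde R)$. Let $t$ be the $\t$-component of $Z$.

For simple $\alpha$, the coefficient $z_\alpha$ of $X_\alpha$ in $Z$ is a unit. A rank one calculation shows that the reflection $s_\alpha$ acts by $(n,Z)\mapsto(nu^{-1},u\cdot Z)$, where $u=u_{-\alpha}(\alpha(t)/z_\alpha)$. So $s_\alpha$ is the identity modulo $\alpha(t)$, and $\partial_\alpha=\alpha(t)^{-1}(1-s_\alpha)$ preserves $\tilde R$.

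Put $\pi=\prod_{\alpha>0}\alpha(t)$. The composite $\partial$ of the $\partial_\alpha$ along a reduced word for the longest element is $h\mapsto\sum_w w(h/\pi)$; this is an identity in the twisted group algebra \cite{Dem73}. The Jacobian of $N^-\times\b\to\g$ is $\pi$ up to a unit. For a finite free complete intersection, the trace divided by the Jacobian generates the dual module (Tate, \cite[Appendix]{MR70}). So $\partial$ generates the $\tilde R$-module $\mathrm{Hom}_R(\tilde R,R)$, and there is $h_0\in\tilde R$ with $\partial h_0=1$.

\emph{Step 2. If $f\in\tilde R[1/p]$ and $\partial_\alpha f\in\tilde R$ for all simple $\alpha$, then $f\in R[1/p]+\tilde R$.}
Indeed, for $h\in\tilde R$ we have
\[\partial_\alpha(fh)=f\,\partial_\alpha h+(\partial_\alpha f)\,s_\alpha h\in f\,\partial_\alpha h+\tilde R.\]
Iterating gives $\partial(fh_0)\in f+\tilde R$, and $\partial(fh_0)$ is $W$-invariant.

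\emph{Step 3.} By (K) there is $n_0\in N^-(\tilde R[1/p])$ such that $n_0\cdot(Y+t)$ is $W$-invariant. We have $u_{-\alpha}(\alpha(t))\cdot(Y+t)=Y+s_\alpha t$, and $N^-$ acts freely. Hence $s_\alpha(n_0)=n_0u_{-\alpha}(-\alpha(t))$.

We claim that for each $j\geq1$ we can write $n_0=an'b$ with $a\in N^-(R[1/p])$, $n'\in N^-_j(\tilde R[1/p])$ and $b\in N^-(\tilde R)$. This is clear for $j=1$. Given it for $j$, the element
\[ n'^{-1}s_\alpha(n')=b\,u_{-\alpha}(-\alpha(t))\,s_\alpha(b)^{-1} \]
lies in $N^-(\tilde R)$ and is trivial modulo $\alpha(t)$. So Step 2 applies to the coordinates of $n'$ in $N^-_j/N^-_{j+1}$, and we can absorb them into $a$ and $b$. This proves the claim. For large $j$ we get $n_0=ab$. Then $\Theta=b\cdot(Y+t)$ is $W$-invariant, so it lies in $Y+\b^-(R)$, and $\chi(\Theta)=\chi(X)$.

Modulo $\mJ$, the element $Z=n^{-1}\cdot X$ lies in $\b\cap(Y+\b^-)$, so $Z\equiv Y+t$ and $X\equiv nb^{-1}\cdot\Theta$. By (K), the image of $nb^{-1}$ is defined over $(R/\mJ)[1/p]$. As $R$ is a direct summand of the free module $\tilde R$, it is defined over $R/\mJ$. Conjugating $\Theta$ by a lift of it to $N^-(R)$ finishes the proof.
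\end{proof}

\subsection{Descent of the retraction to $F$}\label{descent}

\begin{pro}\label{retract}
Assume \textup{(U)}. For each $U\in\n_{x,0+}$ there is a measure-preserving bijection $\theta_U$ of $\b^-_{x,0+}$ such that $\chi(Y+U+V)=\chi(Y+\theta_U(V))$ for all $V\in\b^-_{x,0+}$.
\end{pro}
\begin{proof}
Choose a basis $(e_i)$ of $\g(F)$ that is orthogonal for $\|\cdot\|$ and adapted to $\n\oplus\b^-$, and put $X=Y+\sum z_ie_i$. Let $A$ be the ring of series $\sum c_\nu z^\nu$ over $F$ whose Gauss norm $\sup|c_\nu|\prod\|e_i\|^{-\nu_i}$ is finite. Put $A_E=E\otimes_F A$, with unit ball $A_E^\circ$. Now $\mJ$ denotes the ideal of series that vanish on $Y+\b^-$. By substitution, Lemma \ref{Theta} gives $\Theta\in Y+\b^-(A_E^\circ)$.

A \emph{test point} is a value $z$ of the variables with $|z_i|\,\|e_i\|<1$ for all $i$, in a field $F'$ generated by a finite unramified extension and a root $\varpi^{1/e}$ with $p\nmid e$. The value groups of these fields have dense union, and their residue fields exhaust $\bar k$. So the Gauss norm is the supremum over test points. Each such $F'$ has an orthogonal basis $(b_i)$ over $F$ whose trace-dual basis satisfies $|b_i||b_i^*|=1$. So the tensor product norm on $E\otimes_F F'$ is the spectral norm, whose unit ball is the maximal order $\mO'$.

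By (K) there is $\Theta_0\in Y+\b^-(F[z])$ with $\chi(\Theta_0)=\chi(X)$ and $\Theta_0\equiv X\pmod\mJ$. Then $\Theta_0=n\cdot\Theta$ for a unique $n\in N^-(A_E)$, and $n\equiv1\pmod\mJ$. At a test point, Lemmas \ref{depth} and \ref{image} over $F'$ show that $\Theta_0(z)$ is $N^-(F')$-conjugate into $Y+\b^-(\m)$. By Lemma \ref{geom}(ii),
\begin{equation}\label{pointwise}
n(z)\in N^-(F')\,N^-(\mO').
\end{equation}

We show by induction on $j$ that $n=an'b$ with $a\in N^-(A)$, $n'\in N^-_j(A_E)$ and $b\in N^-(A_E^\circ)$, all three trivial modulo $\mJ$. Given this for $j$, \eqref{pointwise} gives $n'(z)=a'b'$ with $a'\in N^-(F')$ and $b'\in N^-(\mO')$. The image of $a'$ in $N^-/N^-_j$ is integral, so by Lemma \ref{lift} we may take $a'$ and $b'$ in $N^-_j$. Hence the image $f\in\g(-j)(E)\otimes_FA$ of $n'$ in $N^-_j/N^-_{j+1}$ satisfies
\[ f(z)\in\g(-j)(F')+\g(-j)(\mO').\]
Choose an $F$-linear projection $\Pi:\g(-j)(E)\to\g(-j)(F)$ of norm at most $1$. Then $f-\Pi f$ has norm at most $1$ at all test points, so its Gauss norm is at most $1$. Lift $\Pi f$ to $N^-_j(A)$ by the exponential, and $f-\Pi f$ to $N_j^-(A_E^\circ)$ by root groups. Absorbing these lifts into $a$ and $b$ completes the induction.

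Thus $n=ab$. The element $a^{-1}\cdot\Theta_0=b\cdot\Theta$ is defined over $A\cap A_E^\circ$ and is congruent to $X$ modulo $\mJ$. Write its value at $X=Y+U+V$ as $Y+V+\vartheta(U,V)$. The series $\vartheta$ has Gauss norm at most $1$, and each of its monomials involves $U$. So
\[\|\vartheta(U,V)\|\le\|U\|,\qquad\|\vartheta(U,V)-\vartheta(U,V')\|\le\|U\|\,\|V-V'\|.\]
Since $\|U\|<1$, the map $\theta_U(V)=V+\vartheta(U,V)$ is a bijective isometry of $\b^-_{x,0+}$.
\end{proof}

\subsection{The conjugacy theorem}\label{first}

\begin{thm}\label{main1}
Let $G$ be any quasi-split connected reductive $F$-group, and let $Z\in\g(F)$.
\begin{enumerate}[(i)]
\item $Z$ has a $G(\Fbar)$-conjugate in $Y+\g_{x,0+}$ if and only if $Z$ is regular and lies in $\g_{0+}$.
\item In that case, its $G(\Fbar)$-conjugates in $Y+\b^-_{x,0+}$ form exactly one $N^-_{x,0+}$-orbit.
\item Suppose $G$ is tamely ramified. Then $G(\Fbar)$-conjugate elements of $Y+\g_{x,0+}$ are always $G_{x,0+}$-conjugate if and only if $p$ is good for $\Phi$ and $X^*(T)/\ZZ\Phi$ has no $p$-torsion.
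\end{enumerate}
\end{thm}
\begin{proof}
Parts (i) and (ii) follow from (K) and Lemmas \ref{depth}, \ref{image} and \ref{geom}.

In (iii), take $E/F$ tame and put $\Sigma=\Gal(E/F)$. The condition on $p$ says that $\ad Y:\b(\FF_p)\to\n(\FF_p)$ is surjective; for positive heights see \cite[\S2]{Spr66}. Suppose it holds. By tameness, $\ad Y$ maps $\b_{x,r}/\b_{x,r+}$ onto $\n_{x,r}/\n_{x,r+}$. So for $r>0$, each element of $Y+\b^-_{x,0+}+\n_{x,r}$ is $B_{x,r}$-conjugate into $Y+\b^-_{x,0+}+\n_{x,r+}$. In the limit we get $Y+\g_{x,0+}=B_{x,0+}\cdot(Y+\b^-_{x,0+})$, as in \cite[\S2.8]{AFV18}. Now apply (ii).

Conversely, if the conjugates of $Y$ in the coset form one orbit, then by (R) the group $B_{x,0+}$ is transitive on $Y+\n_{x,0+}$. Let $\p$ be the maximal ideal of $\mO_E$. Consider the nonunital $\FF_p$-algebra $\fa=\p/p\p$ and its ideal $\fa'=\{c: c^p=0\}$. For a finite $\FF_p[\Sigma]$-module $M$, put $M_i=M\otimes\p^i/\p^{i+1}$. By tameness, $M_i$ has no higher cohomology, and $|(M\otimes\fa)^\Sigma|=Q^{\dim M}$ with $Q=|\mO/p\mO|$.

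Let $L$ be an affine algebraic group scheme over $\FF_p$ with an action of $\Sigma$, and write $L(\fa)$ for the kernel of $L(\FF_p\oplus\fa)\to L(\FF_p)$. If $L$ is smooth, $L(\fa)$ is filtered with quotients $(\Lie L)_i$, so $|L(\fa)^\Sigma|=Q^{\dim L}$. For arbitrary $L$, the same argument gives $|L(\fa')^\Sigma|=|(\Lie L\otimes\fa')^\Sigma|$. Indeed, $L(\fa')$ involves only the Frobenius kernel, whose coordinate ring has the form $\FF_p[z_1,\dots,z_m]/(z_1^p,\dots,z_m^p)$.

Let $C$ be the centralizer scheme of $Y$ in $B_{\FF_p}$. It has dimension $\rk G$ by (R). As $B(\fa)^\Sigma$ is transitive on $Y+(\n\otimes\fa)^\Sigma$, we have $|C(\fa)^\Sigma|=Q^{\rk G}$. So $C(\fa)^\Sigma=C_{\mathrm{red}}(\fa)^\Sigma$, and $M=\Lie C/\Lie C_{\mathrm{red}}$ satisfies $(M\otimes\fa')^\Sigma=0$. Suppose $M\ne0$, and let $i$ be the largest degree occurring in $\fa$ with $M_i^\Sigma\neq0$. The $p$-th power map gives $M_i\cong M_{pi}$, so $pi$ does not occur in $\fa$. Then $i$ occurs in $\fa'$, a contradiction. Hence $C$ is smooth, which means that $\ad Y$ is surjective.
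\end{proof}

\section{Matching functions}

\subsection{Measures and transfer factors}
Let $\omega_G$, $\omega_T$, $\omega_N$ and $\omega_{N^-}$ be the invariant volume forms of the split groups over $\ZZ$. As in \cite[\S1.4]{LS87}, they give measures on the $F$-points of these groups, of their Lie algebras, and of all maximal tori. Do the same for endoscopic groups. Let $X\in\g(F)$ be regular semisimple with centralizer $S$. Give its stable class the measure
\[\mu=D(X)^{1/2}|\omega_G/\omega_S|,\qquad D(X)=|\det(\ad X;\g/\Lie S)|,\]
and put $SI(X,f)=\int f\,d\mu$.

Fix an endoscopic datum, given by a quasi-split group $H$ and $s\in Z(\hat H)^\Gamma$ with $\hat H=Z_{\hat G}(s)^\circ$. Choose a pinning of $H$, with torus $T_H$, and define $\phi_H$ from it as $\phi=\one_{Y+\g_{x,0+}}$ was defined for $G$. The datum identifies $T_H$ with $T$ over $\Fbar$, up to $W$. Then $\Phi_H\subset\Phi$, and $\sigma\in\Gamma$ acts on $T_H$ by $\sigma_H=w_\sigma\sigma$ for some $w_\sigma\in W$. For $G$-regular semisimple $X_H\in\h(F)$, put
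\[ I^H(X_H,f)=\int\Delta(X_H,X)f(X)\,d\mu(X),\]
an integral over the matching stable class. Here $\Delta$ is the transfer factor without $\Delta_{\mathrm{IV}}$, normalized as in \cite[\S3.4]{AFV18}. We say that $f$ \emph{matches} $f_H$ if $I^H(X_H,f)=SI(X_H,f_H)$ for all such $X_H$. Write $f\sim f_H$ if $f$ matches a nonzero multiple of $f_H$.

We rely on two theorems, both valid for every $p$. The first is \cite[Theorem 5.1]{Kot99}: if $X_0\in Y+\b^-(F)$ matches $X_H$, then
\begin{equation}\label{kottwitz}
\Delta(X_H,X)=\langle\inv(X_0,X),s\rangle,
\end{equation}
the Tate--Nakayama pairing for the centralizer of $X_0$. Replacing $s$ by a general torsion point of its component in $Z(\hat H)^\Gamma$ changes neither $H$ nor $\Delta$. So we assume that $s$ has finite order.

For the second, fix a nondegenerate invariant symmetric form on $\g$ over $F$, and the form on $\h$ with the same restriction to $\t$. Use them to transport the notions above to $\g^*$ and $\h^*$. Define Fourier transforms by a character $\psi$ of $F$ that is trivial on $\varpi\mO$ but not on $\mO$. Waldspurger's theorem \cite{Wal97} is unconditional by \cite{Ngo10,Wal06}; see \cite[Theorem 4.1.3]{KV12}. It gives
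\begin{equation}\label{wald}
f\sim f_H\ \Longrightarrow\ \hat f\sim\hat f_H\qquad\text{for } f\in C_c^\infty(\g^*(F)),\ f_H\in C_c^\infty(\h^*(F)).
\end{equation}

\subsection{The stable orbital integral}\label{stablesec}
Put $c_G=\meas(\n_{x,0+})\meas(N^-_{x,0+})$. For unramified $G$ this is $q^{-|\Phi|}$.

\begin{pro}\label{stable}
If $G$ satisfies \textup{(U)}, then $SI(X,\phi)=c_G\one_{\g_{0+}}(X)$ for all regular semisimple $X\in\g(F)$.
\end{pro}
\begin{proof}
Let $\pi=\prod_{\alpha>0}d\alpha$, and let $\omega_\q$ be the volume form on $\q$ that pulls back to $\pi\omega_T$ on $\t$. The map $G/T\times\t\to\g$ has Jacobian $\pm\pi^2$. So $SI(\cdot,\phi)$ is the density of $\chi_*(\phi|\omega_G|)$ with respect to $|\omega_\q|$.

The map $N^-\times\t\to Y+\b^-$, $(n,t)\mapsto n\cdot(Y+t)$, has Jacobian $\pm\pi$. So the measure on the fibers of the torsor in (K) is $|\omega_{N^-}|$. By Theorem \ref{main1}, $\chi$ sends the measure on $Y+\b^-_{x,0+}$ to $\meas(N^-_{x,0+})\one_{\chi(\g_{0+})}|\omega_\q|$. By Proposition \ref{retract}, the same is true of $Y+U+\b^-_{x,0+}$ for each $U\in\n_{x,0+}$. Integrating over $U$ gives the formula almost everywhere. Both sides are locally constant, since $\chi(\g_{0+})$ is compact and open.
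\end{proof}

\subsection{Ramification of endoscopic data}\label{ramsec}

\begin{df}\label{reltame}
Say that $H$ is \emph{relatively unramified} (resp.\ \emph{relatively tame}) if the identification of $T_H$ with $T$ can be chosen so that $w_\sigma=1$ for all $\sigma\in I$ (resp.\ all $\sigma\in P$).
\end{df}

In either case (U) for $G$ implies (U) for $H$. Let $\hat T_{\mathrm{sc}}$ and $\hat T_{\ad}$ be the maximal tori of the simply connected and adjoint forms of $\hat G$, and let $\hat Z$ be the kernel of $\hat T_{\mathrm{sc}}\to\hat T_{\ad}$. Lift the image of $s$ in $\hat T_{\ad}$ to $\tilde s\in\hat T_{\mathrm{sc}}$. The cocycle $\sigma\mapsto\sigma_H(\tilde s)\tilde s^{-1}$ defines a class $z\in H^1(\Gamma,\hat Z)$.

By \eqref{kottwitz} and the functoriality of local duality, $\Delta(X_H,g\cdot X)=\varepsilon(g)\Delta(X_H,X)$ for a character $\varepsilon$ of $G_{\ad}(F)$. Up to inversion, the Langlands parameter of $\varepsilon|_{T_{\ad}(F)}$ is the image of $z$ in $H^1(\Gamma,\hat T_{\mathrm{sc}})$ (cf.\ \cite[I.2.7]{MW16}).

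\begin{lm}\label{ram}
Let $J=I$ \textup(resp.\ $J=P$\textup). The following are equivalent:
\begin{enumerate}[(i)]
\item $H$ is relatively unramified \textup(resp.\ relatively tame\textup);
\item $z$ is trivial on $J$;
\item $\varepsilon$ is trivial on $T_{\ad}(F)_0$ \textup(resp.\ $T_{\ad}(F)_{0+}$\textup).
\end{enumerate}
\end{lm}
\begin{proof}
The group $\hat T_{\ad}^J$ is connected, because $J$ permutes a basis of characters. So $\hat T_{\mathrm{sc}}^J\to\hat T_{\ad}^J$ is surjective. This shows that (i) implies (ii), and that $H^1(J,\hat Z)\to H^1(J,\hat T_{\mathrm{sc}})$ is injective. Since $T_{\ad}$ is an induced torus, Shapiro's lemma and class field theory now give the equivalence of (ii) and (iii).

Assume (ii), and choose $\tilde s$ fixed by $\sigma_H$ for all $\sigma\in J$. Choose the identification so that $\tilde s=\exp(2\pi i v)$ with $v$ in the closed fundamental alcove. Adjusting it by $W_H$, arrange also that $\Phi_H^+=\Phi_H\cap\Phi^+$. The alcove is a $\Gamma$-stable fundamental domain for the affine Weyl group. So for $\sigma\in J$, the equation $w_\sigma\sigma(\tilde s)=\tilde s$ forces $\sigma v=v$. Then $w_\sigma$ fixes $\tilde s$, so it lies in $W_H$. Both $\sigma$ and $\sigma_H$ preserve $\Phi_H^+$, and hence $w_\sigma=1$.
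\end{proof}

In particular, every $H$ is relatively tame if $p$ does not divide $|Z(G_{\mathrm{sc}})|$, as is assumed in \cite[\S3]{AFV18}.

\subsection{An identity over the residue field}
Let $\sG$ be a connected reductive $k$-group, with Frobenius $\sigma$, rational Borel subgroup $\sB=\sT\sN$, and Weyl group $\sW$. Put $d=\dim\sN$. View $\st^*$ as the $\sT$-fixed part of $\sg^*$, and call $\eta\in\st^*$ \emph{regular} if it is nonzero on every coroot. The stabilizer of such an $\eta$ has identity component $\sT$.

Say that $\xi\in\sg^*(k)$ has \emph{type} $(w,\eta)$ if $\eta$ is regular and $\xi=g\cdot\eta$, where $g^{-1}\sigma(g)$ represents $w\in\sW$. Each rational conjugate of a regular element has a type, which is unique up to $(w,\eta)\mapsto(v^{-1}w\sigma(v),v^{-1}\eta)$.

Let $\Omega\subset\st^*(\bar k)$ be a set of regular elements, stable under $\sW$ and $\sigma$, with $\Omega^{w\sigma}\ne\emptyset$ for all $w$. Put
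\[\gamma_\Omega(\xi)=\sgn(w)\,|\sT^{w\sigma}|/|\Omega^{w\sigma}|\]
if $\xi$ has type $(w,\eta)$ with $\eta\in\Omega$, and $\gamma_\Omega(\xi)=0$ otherwise. For a function $f$ on $\sg^*(k)$, write $\hat f(X)=\sum_\xi f(\xi)\psi(\xi(X))$.

The next result is a Lie algebra form of a standard identity for Green functions \cite{DL76,Spr76}. As we need it in all characteristics, we include a proof. It follows the usual sheaf-theoretic argument (cf.\ \cite[Appendix A]{KV06}).

\begin{pro}\label{finite}
On the nilpotent elements of $\sg(k)$, the function $\hat\gamma_\Omega$ is a positive multiple of the characteristic function of the regular ones.
\end{pro}
\begin{proof}
\emph{Step 1.} Consider the proper map $\rho:\sG\times^{\sB}\sn^\perp\to\sg^*\times\st^*$. The fiber square of its source over $\sg^*$ is a union of vector bundles over the $\sG$-orbits in $(\sG/\sB)^2$. Each has dimension $\dim\sg$, and in each the locus lying over regular elements of $\st^*$ is dense. So $\mathcal K=R\rho_*\overline\QQ_\ell$ is, up to shift, the intermediate extension of its restriction to $\sg^*\times\st^*_{\mathrm{reg}}$. Over that set the source is $\sG/\sT\times\st^*_{\mathrm{reg}}$, on which $\sW$ acts. Hence $\mathcal K$ is equivariant for the action of $\sW$ on $\st^*$, compatibly with $\sigma$.

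For $\eta\in(\st^*)^{w\sigma}$, let $K_{w,\eta}(\xi)$ be the trace of $w\sigma$ on the stalk at $(\xi,\eta)$. For regular $\eta$, this counts the cosets $g\sT$ that exhibit $\xi$ as having type $(w,\eta)$. So $K_{w,\eta}$ has total mass $|\sG(k)|/|\sT^{w\sigma}|$, and
\begin{equation}\label{gammasum}
\gamma_\Omega=\frac1{|\sW|}\sum_w\sgn(w)\frac{|\sT^{w\sigma}|}{|\Omega^{w\sigma}|}\sum_{\eta\in\Omega^{w\sigma}}K_{w,\eta}.
\end{equation}

If $\xi$ has a type and $\eta$ is not regular, the stalk vanishes. Indeed, suppose that a regular $\eta'\in\st^*$ vanishes on $uv\cdot\sn$, where $v\in\sW$ and $u\in\sN\cap v\sN^-v^{-1}$. If $\beta$ were a root of least height occurring in $u$, then $u^{-1}\cdot\eta'$ would be nonzero on $\sg_{-\beta}\subset v\cdot\sn$. So $u=1$. Consequently $S_w=\sum_\eta K_{w,\eta}$ takes the value
\[m(w,w')=|\{v\in\sW: v^{-1}w'\sigma(v)=w\}|\]
on elements of type $(w',\eta')$.

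\emph{Step 2.} For $X\in\sg(k)$, let $\mathcal M_X$ be the compactly supported direct image on $\st^*$ of $\mathcal K\otimes\mathcal L_\psi(\xi(X))$, where $\mathcal L_\psi$ is the Artin--Schreier sheaf. It is $\sW$-equivariant, and the trace of $w\sigma$ at $\eta$ is $\hat K_{w,\eta}(X)$. Let $\mcB_X=\{g\sB: g^{-1}\cdot X\in\Lie\sB\}$, and let $X_g$ be the $\st$-component of $g^{-1}\cdot X$. Integrating first over $\xi$ shows that $\mathcal M_X$ is the direct image of $\mathcal L_\psi(\eta(X_g))[-2d](-d)$ from $\mcB_X\times\st^*$.

If $X$ is not nilpotent, then $X_g\neq0$ throughout. So $R\Gamma_c(\st^*,\mathcal M_X)=0$ and $\hat S_w(X)=0$. If $X$ is nilpotent, the cohomology sheaves of $\mathcal M_X$ are constant. So $\hat K_{w,\eta}(X)$ is a number $Q_w(X)$ independent of $\eta$. The Plancherel formula, applied to $S_w$ and $K_{w',\eta'}$ with $\eta'$ regular, now gives
\begin{equation}\label{orth}
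\sum_{X\text{ nilpotent}}Q_w(X)\overline{Q_{w'}(X)}=q^{2d}\,m(w,w')\,|\sG(k)|/|\sT^{w'\sigma}|.
\end{equation}

If $X$ is regular nilpotent, then $\mcB_X$ is a point, so $q^{-d}Q_w(X)$ is a character of $\sW$. As $X$ varies along a line through $0$, the varieties $\mcB_X$ stay connected, so the cohomology sheaf in degree $2d$ is constant of rank one. The character is therefore that of $H_c^{2d}(\sG/\sT)$, which is dual to $H^{2d}(\sG/\sB)$. Thus $Q_w(X)=\sgn(w)q^d$.

\emph{Step 3.} Put $c=q^l|Z(\sG)^\circ(k)|$, where $l$ is the semisimple rank. The average of $|\sT^{w\sigma}|$ over $\sW$ is $c$, because the positive exterior powers of the reflection representation have no invariants. By \eqref{gammasum} and \eqref{orth}, the sum of $|\hat\gamma_\Omega|^2$ over all nilpotent elements is $q^{2d}c\,|\sG(k)|$. On a regular nilpotent element $\hat\gamma_\Omega$ equals $q^dc$, and by (R) there are $|\sG(k)|/c$ of these. They account for the whole sum.
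\end{proof}

\subsection{Generic elements of the dual Lie algebra}\label{gensec}
Assume (U). Let $K$ and $\breve K$ be the parahoric subgroups at $x$ over $F$ and $\breve F$, and let $\sG$ be the reductive quotient. The roots over $\breve F$ are the $I$-orbits $a\subset\Phi$; put $H_a=\sum_{\alpha\in a}H_\alpha$. We use the following description, which comes from \cite[\S4]{BT84} and the formulas for root groups in Lemma \ref{lift}.

The point $x$ is special, and $\breve K$ contains representatives of $\sW=W^I$. We have $X_*(\sT)=X_*(T)^I$, and the roots of $\sG$ are the indivisible $a$. The differential of the coroot of $a$ is the reduction of $H_a$, or of $2H_a$ if $a$ is multipliable; in the latter case $p\neq 2$. Reduction modulo $\m$ gives a homomorphism $\sG\to G_{\bar k}$. Its differential identifies $\sg$ with the subspace of $\g(\breve F)_{x,0}/\g(\breve F)_{x,0+}$ spanned by $X_*(T)^I\otimes\bar k$ and all the root spaces. For tame $G$ this is the whole space. The reduction $\bar Y$ is regular nilpotent in $\sg$.

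Give $\g^*(\breve F)$ the norm dual to that of $\g(\breve F)$, and let $\g^*_{x,0}$ be the closed unit ball of $\g^*(F)$. If $\|\xi\|\le1$, reduction and restriction give an element $\bar\xi\in\sg^*$. Call $\eta\in\t^*(\breve F)$ \emph{generic} if $\|\eta\|\le1$ and $\bar\eta$ is regular, that is, $|\eta(H_a)|=1$ for all $a$.

\begin{lm}\label{generic}
\begin{enumerate}[(i)]
\item If $\eta$ is generic, then $V\mapsto\ad^*(V)\eta$ is an isometry from $\bigoplus_a\g_a(\breve F)$ onto its dual. Hence $\eta$ is regular semisimple, and $D(\eta)$ is independent of $\eta$.
\item If $\eta$ is generic, the elements of $G(\breve F)\cdot\eta$ of norm at most $1$ form the orbit $\breve K\cdot\eta$.
\item If $\|\xi\|\le1$ and $\bar\xi$ is a regular element of $\st^*$, then $\xi$ is $\breve K$-conjugate to a generic element with the same reduction.
\end{enumerate}
\end{lm}
\begin{proof}
(i) The map respects the orthogonal decompositions into root spaces, and it does not increase norms. Let $V=\sum_{\alpha\in a}c_\alpha X_\alpha\ne0$. Then $V'=\sum c_\alpha^{-1}X_{-\alpha}$ is defined over $\breve F$ and has norm $\|V\|^{-1}$, and $\eta([V,V'])=\eta(H_a)$ is a unit. So the map does not decrease norms either.

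(ii) By the Iwasawa decomposition, it suffices to show that $\|n\cdot\eta\|\le1$ with $n\in N(\breve F)$ implies $n\in\breve K$. Let $n\in N_j$ have image $V\in\g(j)$. The component of $n\cdot\eta$ of height $j$ is $\ad^*(V)\eta$, so $\|V\|\le1$. By Lemma \ref{lift} we can multiply $n$ on the left by an element of $\breve K$ to move it into $N_{j+1}$, and we continue.

(iii) Write $\xi=\eta+\zeta$ with $\eta\in\t^*$ and $\zeta|_\t=0$. Then $\eta$ is generic and $\|\zeta\|<1$. By (i), $\zeta=-\ad^*(V)\eta$ with $\|V\|=\|\zeta\|$. Applying Lemma \ref{lift} to the components of $V$ gives $u\in\breve K$ with $\|u\cdot\xi-\eta\|\le\|\zeta\|^2$. Iterate; the product of the elements $u$ converges.
\end{proof}

Choose $Y^*\in\g(-1)^*(F)$ whose component in each weight space of the maximal $F$-split torus of $T$ has norm $1$. Our bilinear form carries $Y^*+(\n^-)^\perp$ to a $T_{\ad}(F)$-conjugate of $Y+\b^-$. So $\Delta$ is constant on it.

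\begin{lm}\label{rational}
Suppose a stable class in $\g^*(F)$ is geometrically conjugate to a generic $\eta$. Then it meets $\g^*_{x,0}$ in a single $K$-orbit, and this orbit meets $Y^*+(\n^-)^\perp$. The stabilizer in $K$ of a point of the orbit, with centralizer $S$, is the parahoric subgroup $S(F)_0$.
\end{lm}
\begin{proof}
By (K), the class contains some $\xi\in Y^*+(\n^-)^\perp$. By Steinberg's theorem, $\xi$ is conjugate to $\eta$ over a finite unramified extension. The fixed point argument of Lemma \ref{depth}(i) then gives $y\in\mcB(G,F)$ at which $\xi$ has depth $\ge0$. As in Lemma \ref{image}, after conjugating by $N^-(F)$ we have $y=x+v$. The components of $Y^*$ force $v$ to be dominant, so $\xi\in\g^*_{x,0}$. The rest follows from Lemma \ref{generic}(ii), the equality $\breve K\cap T(\breve F)=T(\breve F)_0$, and Lang's theorem for $S(\breve F)_0$.
\end{proof}

\subsection{The relatively unramified case}\label{unrsec}

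\begin{lm}\label{nearzero}
If $H$ is relatively tame and $X_H$ is close enough to $0$, then $\Delta(X_H,X)=1$ for all matching $X\in Y+\g_{x,0+}$.
\end{lm}
\begin{proof}
By \eqref{kottwitz} and Lemma \ref{ram}, $\Delta=1$ on the set $G(F)T_{\ad}(F)_{0+}\cdot(Y+\b^-(F))$, which is open by (K). It contains $Y+\n_{x,0+}$, and hence, by Lemma \ref{geom}(i), every nilpotent element of the coset. By compactness it contains every $X$ in the coset with $\chi(X)$ near $\chi(0)$.
\end{proof}

\begin{lm}\label{smith}
Let $V$ be a smooth $F$-variety with a volume form $\omega$, and let $F'/F$ be unramified of prime degree $\ell$. Let $\Lambda\subset\mathbb C$ be a subring containing $1/p$. If $\varphi:V(F')\to\Lambda$ is locally constant, compactly supported and Galois invariant, then
\[\int_{V(F')}\varphi\,|\omega|_{F'}\equiv\int_{V(F)}\varphi\,|\omega|_F\pmod{\ell\Lambda}.\]
\end{lm}
\begin{proof}
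Partition $V(F)\cap\operatorname{supp}\varphi$ into finitely many analytic charts $\mO^n\to V(F)$. After subdividing, these extend to disjoint charts $\mO_{F'}^n\to V(F')$ on which $\varphi$ and $|\omega/dz|$ are constant. A chart contributes $\varphi q^{\ell m}$ to the left side and $\varphi q^m$ to the right side, for some $m\in\ZZ$, and these are congruent. The Galois group acts freely on the rest of the support and preserves the measure. So the rest contributes a multiple of $\ell$.
\end{proof}

\begin{pro}\label{unram}
If $G$ satisfies \textup{(U)} and $H$ is relatively unramified, then $I^H(X_H,\phi)=c_G\one_{\h_{0+}}(X_H)$.
\end{pro}
\begin{proof}
By Proposition \ref{stable} for $G$ and $H$, together with Lemma \ref{nearzero}, the assertion is equivalent to $\phi\sim\phi_H$.

\emph{Step 1. The case where $q>|\Phi|$ and $G_{\mathrm{der}}$ is simply connected.}
Identify $T_H$ with $T$ over $\breve F$. Then the reductive quotients for $G$ and $H$ share the torus $\sT$ over $\bar k$. Their Frobenius maps are $\sigma$ and $\sigma_H=w_\sigma\sigma$, where $w_\sigma\in W^I$. Let $\Omega$ be the set of all elements of $\st^*$ that are regular for $\sG$. No coroot of $\sG$ vanishes modulo $p$, because $G_{\mathrm{der}}$ is simply connected. A $k$-vector space is not a union of fewer than $q$ proper subspaces, so every $\Omega^{w\sigma}$ is nonempty.

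Let $f(\xi)=\gamma_\Omega(\bar\xi)$ on $\g^*_{x,0}$, extended by zero. Define $f_H$ on $\h^*(F)$ in the same way, with the same set $\Omega$. We claim that $f\sim f_H$.

Let $\xi_H\in\h^*(F)$ be $G$-regular semisimple. By Lemma \ref{generic}(iii), both $I^H(\xi_H,f)$ and $SI(\xi_H,f_H)$ vanish unless $\xi_H$ is $H(\Fbar)$-conjugate to $w\eta$, with $w\in W$ and $\eta$ generic for $G$. In that case the coset $W_Hw$ is $I$-stable. Its unique element $w'$ with $w'^{-1}\Phi_H^+\subset\Phi^+$ then lies in $W^I$. Replacing $\eta$ by $w'\eta$, we may assume that $w=1$.

Now Lemma \ref{rational} applies to both groups. Take $\xi_H$ and the matching $\xi$ in the orbits that it provides. Then
\[ I^H(\xi_H,f)=\Delta(\xi_H,\xi)D(\eta)^{1/2}\frac{\meas K}{\meas S(F)_0}f(\xi),\qquad
SI(\xi_H,f_H)=D_H(\eta)^{1/2}\frac{\meas K_H}{\meas S(F)_0}f_H(\xi_H).\]
The factors $\Delta(\xi_H,\xi)$, $D(\eta)$ and $D_H(\eta)$ do not depend on $\xi_H$. The reductions of $\xi$ and $\xi_H$ have types $(w_1,\bar\eta)$ and $(w_2,\bar\eta)$, where $w_1\sigma$ and $w_2\sigma_H$ both fix $\eta$. So $w_1\sigma=w_2\sigma_H$, and $f(\xi)=\sgn(w_\sigma)f_H(\xi_H)$. This proves the claim.

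By \eqref{wald}, $\hat f\sim\hat f_H$. Topological nilpotence is an open and closed condition that is compatible with matching. So this relation survives when we restrict both functions to topologically nilpotent elements.

The function $\hat f$ is supported on the preimage of $\sg(k)$ in $\g_{x,0}$, where it is a positive multiple of $X\mapsto\hat\gamma_\Omega(\bar X)$. Such an $X$ is topologically nilpotent exactly when $\bar X$ is nilpotent. By Proposition \ref{finite}, the restriction of $\hat f$ is a positive multiple of the sum of the functions $\one_{Y'+\g_{x,0+}}$, over all regular nilpotent $\bar Y'\in\sg(k)$.

These $\bar Y'$ are all conjugate to $\bar Y$ under the group generated by $K$ and $T_{\ad}(F)_0$. Indeed, $\sG(k)$ moves $\bar Y'$ into $\sn$, and $T_{\ad}(F)_0$ adjusts its simple root components. Then (R) and Lang's theorem apply, since the centralizer of $\bar Y$ in $\sN$ is contracted by the sum of the positive coroots and so is connected. As $\varepsilon$ is trivial on $T_{\ad}(F)_0$, each $\one_{Y'+\g_{x,0+}}$ has the same integrals $I^H$ as $\phi$. The same reasoning applies to the stable orbital integrals on $\h$. Hence $\phi\sim\phi_H$.

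\emph{Step 2. The case where $q>|\Phi|$.}
Let $E$ split both $G$ and $H$. There is a central extension $G'$ of $G$ by a product $C$ of copies of $\mathrm{Res}_{E/F}\mathbb G_m$, with $G'_{\mathrm{der}}$ simply connected \cite[Proposition 3.1]{MS82}. The element $s$ defines a relatively unramified endoscopic group $H'$ of $G'$, which is an extension of $H$ by $C$. By \eqref{kottwitz}, its transfer factor is the pullback of $\Delta$.

The $\Gal(E/F)$-module $(\Lie C)(E)_{0+}$ is induced, so its $H^1$ vanishes. Hence $\g'_{x,0+}\to\g_{x,0+}$ is surjective, and likewise for $H$. Integration along $(\Lie C)(F)$ therefore takes $\phi'$ and $\phi_{H'}$ to positive multiples of $\phi$ and $\phi_H$. It preserves matching, so Step 1 gives $\phi\sim\phi_H$.

\emph{Step 3. The general case.}
Fix $X_H$ and a matching $X_0\in Y+\b^-(F)$. Let $V$ be the $G$-orbit of $X_0$, with an invariant volume form $\omega$ defined over $F$. Put $e=\one_{\h_{0+}}(X_H)$. Let $m$ be the order of $s$, and let $\Lambda$ be generated by $1/p$ and the $m$-th roots of unity. Let $F'/F$ be unramified of large prime degree $\ell\equiv1\pmod m$. By Lemma \ref{depth}, $e$ is unchanged over $F'$.

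Consider $\varphi=\phi\cdot(\Delta(X_H,\cdot)-e)$, formed over $F'$. Its integral over $V(F')$ is zero. This follows from Step 2 if $e=0$. If $e=1$, Step 2 also shows that $X_0\in\g(F')_{0+}$, and we subtract Proposition \ref{stable}.

The pairing with $s$ over $F'$ is the pairing over $F$ composed with corestriction. So $\varphi$ is Galois invariant. Also, on $V(F)$ the transfer factor over $F'$ is the $\ell$-th power of the one over $F$, hence equal to it. By Lemma \ref{smith}, the element $\int_{V(F)}\phi\cdot(\Delta-e)|\omega|$ of $\Lambda$ is divisible by infinitely many primes. So it is zero, and $I^H(X_H,\phi)=e\,SI(X_0,\phi)$. If $e=1$, then $X_0\in\g_{0+}$ by Lemma \ref{depth}, and the right side is $c_G$.
\end{proof}

\subsection{The transfer theorem}\label{second}

\begin{thm}\label{main2}
Let $G$ be a quasi-split connected reductive group over any $p$-adic field, and let $H$ belong to an endoscopic datum for $G$.
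\begin{enumerate}[(i)]
\item If $H$ is not relatively tame, then $\phi$ matches $0$.
\item If $H$ is relatively tame and $G$ satisfies \textup{(U)}, then $c_G^{-1}\phi$ matches $c_H^{-1}\phi_H$. Both sides of the transfer identity equal $\one_{\h_{0+}}(X_H)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The function $\phi$ is invariant under $T_{\ad}(F)_{0+}$, on which $\varepsilon$ is nontrivial by Lemma \ref{ram}.

(ii) Let $s_1$ be the $p$-part of $s$. With the Galois action $\sigma_H$, it defines an endoscopic group $H_1$ of $G$ such that $\Phi_H\subset\Phi_{H_1}$. The element $X_H$ determines a stable class of elements $X_1\in\h_1(F)$. We claim that
\begin{equation}\label{ppart}
I^H(X_H,\phi)=I^{H_1}(X_1,\phi).
\end{equation}
Both sides vanish unless the matching class meets the coset. If it does, we may take $X_0\in Y+\b^-_{x,0+}$. Any stable conjugate $X$ in the coset lies in $G(\m)\cdot X_0$, by Lemma \ref{geom}(iii). So $\inv(X_0,X)$ is represented by a cocycle of a finite Galois group in an abelian pro-$p$ group, and its order is a power of $p$. Now \eqref{ppart} follows from \eqref{kottwitz}.

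The class attached to $H_1$ in $H^1(\Gamma,\hat Z)$ is the $p$-part of $z$. It is trivial on $P$, hence on $I$, because $I/P$ has order prime to $p$. So $H_1$ is relatively unramified, and Proposition \ref{unram} gives $I^H(X_H,\phi)=c_G\one_{\h_{1,0+}}(X_1)$.

It remains to show that $X_1$ has positive depth exactly when $X_H$ does. Since $z$ is trivial on $P$, there is a finite tame Galois extension $F'$ over which $H$ is relatively unramified. Over $F'$, Proposition \ref{unram} evaluates both sides of \eqref{ppart}. It shows that $X_H\in\h(F')_{0+}$ if and only if $X_1\in\h_1(F')_{0+}$. Lemma \ref{depth}(i) descends this to $F$. Proposition \ref{stable} for $H$ completes the proof.
\end{proof}

The following corollary replaces the single orbit statement when the latter fails.

\begin{cor}\label{classes}
Assume \textup{(U)}. Let $X_0\in Y+\b^-_{x,0+}$ be semisimple, with centralizer $S$. Let $A\subset H^1(F,S)$ be the set of invariants $\inv(X_0,X)$ of its stable conjugates $X\in Y+\g_{x,0+}$. Then $A$ is a $p$-subgroup, and the normalized orbital integral of $\phi$ on each of the corresponding rational classes is $c_G/|A|$. An element $s\in\hat S^\Gamma$ annihilates $A$ if and only if the endoscopic group $H$ defined by $(S,s)$ is relatively tame and $X_0$, viewed in $\h(F)$, has positive depth.
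\end{cor}
\begin{proof}
The orbital integrals of $c_G^{-1}\phi$ form a probability measure on $H^1(F,S)$ with support $A$. By Theorem \ref{main2}, its Fourier transform is $1$ at the stated $s$ and $0$ elsewhere. It equals $1$ exactly at the characters trivial on $A$. So the measure is uniform on the subgroup generated by $A$. We saw above that the elements of $A$ have $p$-power order.
\end{proof}

\subsection{A wildly ramified unitary group}\label{unitary}

\begin{pro}
Let $F=\QQ_2$ and $E=F(\delta)$ with $\delta^2=2$. Let $G=\mathrm U_3$ and $H=\mathrm U_2\times\mathrm U_1$ be the quasi-split unitary groups for $E/F$. Then $H$ is relatively unramified, but $\phi$ matches no scalar multiple of $\phi_H$.
\end{pro}
\begin{proof}
The class $z$ is killed by both $2$ and $3$, so $H$ is relatively unramified. Since $H$ satisfies (U), $SI(\cdot,\phi_H)$ is constant on $\h_{0+}$. Lemma \ref{nearzero} does not use (U), and it shows that $I^H(\cdot,\phi)\neq0$ near $0$. So it suffices to prove that $I^H(X_H,\phi)=0$ for
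$X_H=\left(\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right),0\right)\in\h_{0+}$, where we identify $\mathfrak{su}_2$ with $\mathfrak{sl}_2$.

Use the Hermitian form $h$ with antidiagonal entries $1,-1,1$. The coset consists of the matrices
\[X=\begin{pmatrix}a&u&v\\ b&c&\bar u\\ v'&\bar b&-\bar a\end{pmatrix},\qquad a,\ b,\ u-1\in\delta\mO_E,\quad c,v,v'\in\delta\ZZ_2 .\]
We integrate over those with characteristic polynomial $\lambda^3-2\lambda$. Let $\eta$ be the quadratic character of $E/F$. Up to a constant, $\Delta(X_H,X)=\eta(h(w,w))$, where $w$ spans $\ker X$. The adjugate of $X$ is $-2$ times the orthogonal projection onto $w$, and its upper right entry is $u\bar u-vc$. So $\Delta(X_H,X)=\eta(u\bar u-vc)$, the constant being fixed by \eqref{kottwitz}.

Conjugating by diagonal matrices, we may restrict to $u=1$. Write $a=2a_0+a_1\delta$, $b=2b_0+b_1\delta$ and $v=v_1\delta$. The equations $\Tr X=0$ and $\det X=0$ become
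\[c=-2a_1\delta,\qquad(1+4a_1v_1)\,v'=ca\bar a+a\bar b-\bar ab-vb\bar b .\]
The remaining equation is $4b_0=2-6a_1^2-4a_0^2-vv'$. Here $vv'\in4\ZZ_2$, and the terms of $vv'$ that involve $b_0$ have coefficients in $8\ZZ_2$. So there is a solution $b_0\in\ZZ_2$ exactly when $a_1$ is odd. It is unique, and the Jacobian has constant absolute value. Thus $\mu$ is a multiple of Haar measure in the free parameters $a_0,b_1,v_1\in\ZZ_2$ and $a_1\in\ZZ_2^\times$. The integrand is $\eta(1+4a_1v_1)=(-1)^{v_1}$, so the integral vanishes.
\end{proof}

For this group, the lattice defined by the Bruhat--Tits root group schemes is smaller than ours: it requires $b,\,u-1\in2\mO_E$. The proof applies to that lattice without change.

\end{document}
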